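\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FG}{\mathcal{G}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\OF}{\mathcal{O}_\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{G\rtimes\G}
\newcommand{\cld}{\mathsf{cd}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{The possible values of equivariant cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible simultaneous values of the ordinary, Adamson, Bredon and Takasu cohomological dimensions of a group with operators. We do this for arbitrary groups, for groups of type FP, and for finite groups of operators. In particular, every pair $1\le a\le b\le\infty$ occurs as the Adamson and Bredon dimensions, both for a finite group of operators and for two automorphisms of a finitely generated free group. We also extend the Stallings--Swan theorem for the Adamson dimension to arbitrary groups of operators on a finitely generated group.
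\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\G$-group} is a group $G$ on which a group $\G$ acts by automorphisms. Each version of relative group cohomology, applied to the pair $(\GG,\G)$, assigns a dimension to $G$. Adamson's version leads to the theory of Inassaridze \cite{In}, and Takasu's to that of Cegarra, Garc\'ia-Calcines and Ortega \cite{CGO}. Bredon cohomology, for the family $\FG$ of subgroups of $\GG$ conjugate into $\G$, leads to the theory of Grant, Meir and Patchkoria \cite{GMP}. We write
\begin{align*}
d(G)&=\cld(G), & a(G)&=\cld([\GG:\G]),\\
b(G)&=\cld_\FG(\GG), & t(G)&=\cld(\GG,\G).
\end{align*}
As in \cite{GLMP}, the last three are called the \emph{Inassaridze}, \emph{Bredon} and \emph{Cegarra--Calcines--Ortega dimensions}. We call $(d(G),a(G),b(G),t(G))$ the \emph{dimension vector} of $G$. Throughout, $G$ is non-trivial, so the entries lie in $\{1,2,\ldots,\infty\}$.

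One always has $a(G)\le b(G)$. Grant, Li, Meir and Patchkoria \cite[Theorem 1.1]{GLMP} confirmed Inassaridze's conjecture that the inequality can be strict, by realising the pairs $(1,\infty)$ and $(3n,4n)$. They used the equivariant Bestvina--Brady groups of Leary and Nucinkis \cite{LN}, together with computations for the family $\FIN$ of finite subgroups due to Mart\'inez-P\'erez \cite{MP} and Degrijse--Petrosyan \cite{DP}. For that family, Leary and Petrosyan \cite{LP} obtained the pairs $(2n,3n)$. Our first result is that nothing beyond $a(G)\le b(G)$ holds in general. We write $F_2$ for the free group of rank two.

\begin{thm}\label{thm:pairs}
For all $1\le a\le b\le\infty$ there is a $\G$-group $G$ with
\[
\cld([\GG:\G])=a\qquad\text{and}\qquad\cld_\FG(\GG)=b.
\]
One can require in addition either of the following:
\begin{enumerate}[(a)]
\item $\G$ is finite and $G$ has a finite classifying space;
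\item $\G=F_2$ and $G$ is a finitely generated free group.
\end{enumerate}
\end{thm}

It is also shown in \cite[\S5]{GLMP} that $t(G)$ can lie above or below the other two equivariant dimensions. The next theorem settles the comparison of all four.

\begin{thm}\label{thm:vectors}
Let $d,a,b,t\in\{1,2,\ldots,\infty\}$.
\begin{enumerate}[(a)]
\item Some $\G$-group has dimension vector $(d,a,b,t)$ if and only if
\[
d=a=b=t=1,\qquad\text{or}\qquad d\le a\le b\ \text{ and }\ t\ge\max\{2,d\}.
\]
\item Some $\G$-group of type FP has this dimension vector if and only if
\[
d=a=b=t<\infty,\qquad\text{or}\qquad d\le a\le b\ \text{ and }\ t>d.
\]
\item The vectors occurring with $\G$ finite are exactly
\[
(n,n,n,n),\qquad (n,n,b,\infty),\qquad (n,\infty,\infty,\infty)\qquad(1\le n\le b\le\infty).
\]
\end{enumerate}
In particular, every triple $(a,b,t)$ that occurs at all occurs for a finitely generated free group $G$.
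\end{thm}

The examples come from graphs of groups, which allow us to prescribe the restriction of $\FG$ to a vertex group (Proposition \ref{prop:realise}). This develops the use of amalgamated doubles in \cite[Examples 5.9 and 5.10]{GLMP}, and yields exact values in place of lower bounds. Our finite groups of operators include the powers of $A_5$. The following result shows that non-solvable groups cannot be avoided.

\begin{thm}\label{thm:which}
Let $\G$ be a finite group.
\begin{enumerate}[(a)]
\item There is a $\G$-group with $a(G)<b(G)=\infty$ if and only if $\G$ is not a $p$-group for any prime $p$.
\item There is a $\G$-group with $1=a(G)<b(G)<\infty$ if and only if $\G$ is not solvable.
\end{enumerate}
In both cases $G$ can be chosen finitely generated and free, with $a(G)=1$.
\end{thm}

For finite $\G$, the groups with $a(G)=1$ are described by a Stallings--Swan type theorem \cite[Theorem 1.2]{GLMP}. When $G$ is finitely generated we remove the hypothesis on $\G$.

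\begin{thm}\label{thm:SS}
Let $\G$ be any group acting on a finitely generated group $G$, and let $\bar\G$ be its image in $\Aut(G)$. Then $a(G)=1$ if and only if $\bar\G$ is finite and, for every prime $p$ and every $p$-subgroup $P\le\bar\G$, the group $G$ has a free basis permuted by $P$.
\end{thm}

Along the way we compute a Bredon dimension left undetermined in \cite{GLMP}; see Example \ref{ex:A5}. We do not determine which finite pairs $(a,b)$ occur for a \emph{fixed} finite group $\G$; see Remark \ref{rem:open}.

\section{Relative group cohomology}

We use the definitions of \cite[\S2]{GLMP}. Let $\F$ be a family of subgroups of a group $K$, with orbit category $\OF(K)$. A $K$-set $X$ gives an $\OF(K)$-module $\ul\Z X\colon K/H\mapsto\Z(X^H)$, which is free if all stabilisers lie in $\F$. A $K$-module $M$ gives the fixed-point module $M^-\colon K/H\mapsto M^H$.

The Bredon dimension $\cld_\F(K)$ is the projective dimension of the constant module $\ul\Z$. By \cite[Proposition 2.12]{GLMP}, the Adamson dimension is
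\[
\F\cld(K)=\sup\{n\mid H^n_\F(K;M^-)\ne0\text{ for some $K$-module }M\},
\]
and $a(G)=\FG\cld(\GG)$. A statement about $\dim_\F$ is to be read twice, once for $\cld_\F$ and once for $\F\cld$. For $P\le K$ we abbreviate $\dim_{\F\cap P}(P)$ to $\dim_\F(P)$. This is zero if $P\in\F$. Shapiro's Lemma \cite[Lemmas 2.13 and 2.14]{GLMP} gives
\begin{equation}\label{eq:shapiro}
\dim_\F(P)\le\dim_\F(K).
\end{equation}

For a proper subgroup $L<K$, let $I(K/L)$ be the kernel of the augmentation $\Z(K/L)\to\Z$. The Takasu dimension is $\cld(K,L)=1+\pd_K I(K/L)$. The long exact sequence of the pair shows that
\begin{equation}\label{eq:takasu}
\cld(K,L)=\cld(K)\qquad\text{if }\cld(L)<\cld(K).
\end{equation}

\subsection{Trees and quotients}

The next two lemmas are standard for Bredon dimension. We give proofs because we need both versions.

\begin{lem}\label{lem:tree}
Let $K$ act without inversions on a tree $T$, and suppose that each member of $\F$ fixes a vertex. Then
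\[
\dim_\F(K)\le\sup\{\dim_\F(K_v),\ 1+\dim_\F(K_e)\},
\]
where $v$ and $e$ range over the vertices and edges of $T$.
\end{lem}

\begin{proof}
For $H\in\F$ the fixed set $T^H$ is a non-empty tree. Hence
\[
0\to\ul\Z E(T)\to\ul\Z V(T)\to\ul\Z\to0
\]
is exact. Let $P\le K$. The cellular chains of $K/P\times E_\F K\cong K\times_P E_\F K$ form a free resolution of $\ul\Z(K/P)$, so
\[
\Ext^n_{\OF(K)}(\ul\Z(K/P),\ul M)\cong H^n_{\F\cap P}(P;\operatorname{res}\ul M).
\]
The long exact $\Ext$ sequence proves the claim for $\cld_\F$. It does the same for $\F\cld$, since fixed-point modules restrict to fixed-point modules.
\end{proof}

\begin{lem}\label{lem:inflate}
Let $\pi\colon K\to Q$ be surjective, let $\F$ be a family of subgroups of $Q$, and put $\pi^*\F=\{H\le K\mid\pi(H)\in\F\}$. Then $\dim_{\pi^*\F}(K)=\dim_\F(Q)$.
\end{lem}

\begin{proof}
A model $E$ for $E_\F Q$ is also a model for $E_{\pi^*\F}K$. Its Bredon cochains over $K$ depend only on the restriction of the coefficients to the orbits $K/H$ with $H\ge\ker\pi$. These orbits form a copy of $\OF(Q)$. Every $\OF(Q)$-module arises by such a restriction, as one sees by composing with $K/H\mapsto Q/\pi(H)$. The fixed-point module of a $K$-module $M$ restricts to that of the $Q$-module $M^{\ker\pi}$, and every $Q$-module has this form. So in both theories the same cohomology groups occur for $K$ and for $Q$.
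\end{proof}

\subsection{Free abelian groups}

Related computations, for families defined by a bound on the rank, appear in \cite{CMNP}.

\begin{lem}\label{lem:abelian}
Let $A_1,\ldots,A_m$ be direct summands of $V=\Z^r$, where $m\ge1$, and let $\F$ be the family they generate. Put $A_J=\bigcap_{j\in J}A_j$ for $\emptyset\ne J\subseteq\{1,\ldots,m\}$. Then $\dim_\F(V)\le r+m-1$. Equality holds if $A_J$ is zero for $J=\{1,\ldots,m\}$ and for no other $J$.
\end{lem}

\begin{proof}
Each $A_J$ is a direct summand. Let $\ul\Z_J\subseteq\ul\Z$ take the value $\Z$ at $V/H$ if $H\le A_J$, and $0$ otherwise. The cellular chains of the Euclidean space $(V/A_J)\otimes\R$ form a free resolution of $\ul\Z_J$ of length at most $r$. The complex
\[
0\to\ul\Z_{\{1,\ldots,m\}}\to\cdots\to\bigoplus_{|J|=2}\ul\Z_J\to\bigoplus_{|J|=1}\ul\Z_J\to\ul\Z\to0
\]
is exact, because at $V/H$ it is the augmented chain complex of the simplex on the non-empty set $\{j\mid H\le A_j\}$. This gives the upper bound.

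Now let $M=\Z V$. The resolution above gives $\Ext^*(\ul\Z_J,M^-)\cong H^*(V/A_J;M^{A_J})$. This vanishes if $A_J\ne0$, since then $M^{A_J}=0$. Under the last hypothesis, dimension shifting therefore yields
\[
H^{r+m-1}_\F(V;M^-)\cong H^r(V;\Z V)\cong\Z.\qedhere
\]
\end{proof}

\subsection{Finite groups}

Let $S$ be a finite group. An epimorphism of $S$-modules splits if it splits over every subgroup of prime power order \cite[Lemma 4.1]{GLMP}. Consequently
\begin{equation}\label{eq:zero}
\F\cld(S)=0\quad\text{if $\F$ contains all subgroups of prime power order.}
\end{equation}
The Bredon dimension of such a family can be large and finite. The case $n=1$ of the next lemma is known; see \cite[Example 4.11]{GLMP}. For the lower bound we use cohomology relative to the singular set of a product, as in \cite{LP}.

\begin{lem}\label{lem:A5}
Let $\F_n$ consist of the subgroups of $S=(A_5)^n$ whose projection to each factor is proper. Then $\F_n$ contains all solvable subgroups, and $\cld_{\F_n}(S)=2n$.
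\end{lem}

\begin{proof}
The first claim holds because $A_5$ is not solvable. For the second we use the acyclic complex of Floyd and Richardson \cite{FR}. It is obtained from the complete graph on five vertices by attaching one $A_5$-orbit of six pentagons. Let $Y$ be its barycentric subdivision. Then $Y^{A_5}$ is empty. A finite solvable group acting on an acyclic $2$-complex has non-empty acyclic fixed set \cite{CD,OS}, and this applies to every proper subgroup of $A_5$.

Thus all cell stabilisers of $Y^n$ lie in $\F_n$, and $(Y^n)^H=\prod_iY^{\operatorname{pr}_i(H)}$ is acyclic for $H\in\F_n$. The cellular chains of $Y^n$ are therefore a free resolution of $\ul\Z$ of length $2n$.

The stabiliser of a pentagon is dihedral of order ten and permutes its ten triangles freely. So the $60$ triangles of $Y$ form one free orbit. The edges of $Y$ fall into invariant sets of sizes $20$, $30$ and $30$, so every edge and every vertex has non-trivial stabiliser. It follows that $Y^n$ has exactly one free orbit of cells, in dimension $2n$. Let $\ul M$ be the trivial module $\Z$ at $S/1$ and zero on all other orbits. The Bredon cochain complex of $Y^n$ with coefficients in $\ul M$ is a single copy of $\Z$ in degree $2n$. Hence $H^{2n}_{\F_n}(S;\ul M)\ne0$.
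\end{proof}

\begin{lem}\label{lem:timesZ}
Regard a family $\F$ of subgroups of $S$ as a family in $S\times\Z$. Then $\cld_\F(S\times\Z)=\cld_\F(S)+1$ and $\F\cld(S\times\Z)\le\F\cld(S)+1$.
\end{lem}

\begin{proof}
The upper bounds follow from Lemma \ref{lem:tree}, applied to the action on a line. Given an $\OF(S)$-module $\ul M$, pull it back along $(S\times\Z)/H\mapsto S/H$. With these coefficients, the cochain complex of the model $E_\F S\times\R$ is the tensor product of that of $E_\F S$ with the cellular cochains of a circle. Its cohomology in degree $i+1$ contains $H^i_\F(S;\ul M)$ as a summand.
\end{proof}

Call a family $\F$ \emph{solvably closed} if $H'\in\F$ whenever $H'$ has a normal subgroup of prime index belonging to $\F$.

\begin{lem}\label{lem:oliver}
For finite $S$, we have $\cld_\F(S)<\infty$ if and only if $\F$ is solvably closed.
\end{lem}

\begin{proof}
Suppose that $H\in\F$ is normal of prime index $p$ in $H'\notin\F$. If $L\in\F\cap H'$, then $(H'/L)^H$ is empty unless $L=H$. So evaluating a projective resolution of $\ul\Z$ over $\mathcal O_{\F\cap H'}(H')$ at $H'/H$ gives a projective resolution of $\Z$ over $\Z C_p$. Hence $\cld_\F(H')=\infty$, and \eqref{eq:shapiro} applies.

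Conversely, let $\F$ be solvably closed. We may assume $S\notin\F$. Such a family is called \emph{separating}, and Oliver \cite{Ol} proved that $S$ then acts smoothly on a disc $D$ so that $D^H$ is a disc for $H\in\F$ and is empty otherwise. An equivariant triangulation of $D$ is a finite model for $E_\F S$.
\end{proof}

\section{Equivariant group cohomology}

From now on $K=\GG$. We identify $K/\G$ with $G$, so that $I=I(K/\G)$ is the augmentation ideal of $G$, and $t(G)=1+\pd_K I$. We first record the restrictions on dimension vectors.

\begin{lem}\label{lem:constraints}
Let $G$ be a $\G$-group.
\begin{enumerate}[(i)]
\item $d(G)\le a(G)\le b(G)$ and $d(G)\le t(G)$.
\item The stabiliser in $\G$ of any $g\ne1$ satisfies $\cld(\G_g)\le t(G)-1$.
\item If $\G$ acts freely on $G\setminus\{1\}$, then $b(G)\le t(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The family $\FG\cap G$ is trivial, so $d(G)\le a(G)$ by \eqref{eq:shapiro}. The inequality $a(G)\le b(G)$ is immediate from the description of $\FG\cld$ above. Finally, $d(G)=1+\pd_GI\le1+\pd_KI$.

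(ii) As a $\G$-module, $I$ is the permutation module with basis $\{g-1\mid g\ne1\}$. So the trivial module $\Z$ is a summand of its restriction to $\G_g$.

(iii) Every non-trivial $H\in\FG$ fixes exactly one point of $K/\G$. Thus the kernel of the epimorphism $\ul\Z(K/\G)\to\ul\Z$ is $I$ at $K/1$ and zero elsewhere. Extension by zero from $K/1$ is exact and sends $\Z K$ to the free module $\ul\Z(K/1)$. The kernel therefore has projective dimension at most $\pd_KI$.
\end{proof}

Next we describe three operations. If $\G_0\le\G$ and $G_0$ is a $\G_0$-group, the \emph{induced} $\G$-group $G$ is the kernel of the retraction $(G_0\rtimes\G_0)*_{\G_0}\G\to\G$. It is a free product of copies of $G_0$ indexed by $\G/\G_0$.

\begin{lem}\label{lem:operations}
\leavevmode
\begin{enumerate}[(i)]
\item Pulling back the action along a surjection $\G'\to\G$ does not change $d(G)$, $a(G)$ or $b(G)$.
\item Induction does not change the dimension vector.
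\item The dimension vector of a free product $G_1*G_2$ of $\G$-groups is the entrywise maximum of those of $G_1$ and $G_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions about $d$ are classical, and (i) follows from Lemma \ref{lem:inflate}.

(ii) Put $K_0=G_0\rtimes\G_0$, and consider the Bass--Serre tree of $K=K_0*_{\G_0}\G$. A member of $\FG\cap K_0$ fixes the vertex of $K_0$ and a vertex of the other type. It therefore fixes an edge at the former. So $\FG\cap K_0$ is the family of subgroups of $K_0$ generated by $\G_0$. As $\G_0$ and $\G$ lie in $\FG$, Lemma \ref{lem:tree} and \eqref{eq:shapiro} prove the claim for $a$ and $b$.

The exact sequence $0\to\Z(K/\G_0)\to\Z(K/K_0)\oplus\Z(K/\G)\to\Z\to0$ of the tree gives
\begin{equation}\label{eq:excision}
I(K/\G)\cong\ker\big(\Z(K/\G_0)\to\Z(K/K_0)\big)=\Ind_{K_0}^KI(K_0/\G_0).
\end{equation}
Induction preserves projective dimension, which proves the claim for $t$.

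(iii) Put $K_i=G_i\rtimes\G$, so that $K=K_1*_\G K_2$. Since $K$ retracts onto $K_i$, the family $\FG\cap K_i$ is the one generated by $\G$ in $K_i$. Again Lemma \ref{lem:tree} and \eqref{eq:shapiro} deal with $a$ and $b$. The exact sequence of the tree, followed by the argument for \eqref{eq:excision}, gives
\[
I(K/\G)\cong I(K/K_2)\oplus I(K/K_1)\cong\Ind_{K_1}^KI(K_1/\G)\oplus\Ind_{K_2}^KI(K_2/\G),
\]
which deals with $t$.
\end{proof}

If $\G$ is trivial, all four dimensions equal $\cld(G)$. By (i), any trivial action has $a(G)=b(G)=\cld(G)$. The following construction supplies the other building blocks.

\begin{prop}\label{prop:realise}
Let $U=\G\times\Phi$, where $\Phi$ is a finitely generated free group, possibly trivial. Let $B_1,\ldots,B_m$ be subgroups of $U$, where $m\ge1$, each projecting isomorphically onto a subgroup of finite index in $\G$. Let $\F$ be the family of subgroups of $U$ that they generate. Then there is a finitely generated free $\G$-group $G$ with
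\[
a(G)=\max\{1,\F\cld(U)\},\qquad b(G)=\max\{1,\cld_\F(U)\}.
\]
\end{prop}

\begin{proof}
Repeating $B_1$ if necessary, assume $m\ge2$. Form a graph of groups with two vertex groups, $\G$ and $U$, joined by $m$ edges. The $j$th edge group is $B_j$, embedded in $U$ by inclusion and in $\G$ by projection. Let $K$ be the fundamental group and $T$ the Bass--Serre tree.

The identity of $\G$ and the projection $U\to\G$ agree on the edge groups. They extend to a retraction $\rho\colon K\to\G$ which kills the stable letters. Put $G=\ker\rho$, so that $K=\GG$. The group $G$ is non-trivial because $m\ge2$. It acts on $T$ with trivial edge stabilisers, and with vertex stabilisers trivial or conjugate to $\Phi$. Its orbits of edges are indexed by the finite set $\coprod_j\G/\rho(B_j)$. Hence $G$ is finitely generated and free.

Let $u$ be the vertex with stabiliser $U$. A member of $\FG\cap U$ fixes $u$ and a vertex of the other type, so it fixes an edge at $u$. It is thus $U$-conjugate into some $B_j$. Conversely, every edge stabiliser lies in $\FG$. Therefore $\FG\cap U=\F$, and Lemma \ref{lem:tree} and \eqref{eq:shapiro} give
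\[
\dim_\F(U)\le\dim_\FG(K)\le\max\{1,\dim_\F(U)\}.
\]
Since $\dim_\FG(K)\ge d(G)=1$, the result follows.
\end{proof}

\section{Values of the Inassaridze and Bredon dimensions}

By Lemma \ref{lem:operations}, it is enough to realise the pairs $(1,b)$ and $(n,n)$.

\begin{prop}\label{prop:1b}
For each $1\le b\le\infty$ there are a non-trivial finite group $\G$ and a finitely generated free $\G$-group $G$ with $a(G)=1$ and $b(G)=b$.
\end{prop}

\begin{proof}
For $b=1$, let $C_2$ act trivially on $\Z$.

Suppose that $b=2n+\varepsilon$ with $n\ge1$ and $\varepsilon\in\{0,1\}$. Apply Proposition \ref{prop:realise} with $\G=(A_5)^n$ and $\Phi=\Z^\varepsilon$, taking the $B_j$ to be the members of $\F_n$. By \eqref{eq:zero} and Lemmas \ref{lem:A5} and \ref{lem:timesZ}, we have $\F_n\cld(U)\le1$ and $\cld_{\F_n}(U)=2n+\varepsilon$.

For $b=\infty$, take $\G=C_6$ and $\Phi=1$, with $B_1=C_2$ and $B_2=C_3$, and use \eqref{eq:zero} and Lemma \ref{lem:oliver}.
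\end{proof}

\begin{prop}\label{prop:nn}
For each $1\le n\le\infty$ there are a finitely generated abelian group $\G$ and a finitely generated free $\G$-group $G$ with $a(G)=b(G)=n$.
\end{prop}

\begin{proof}
For $n=1$ take a trivial action on $\Z$. For $n=\infty$ let $C_2$ act on $\Z$ by inversion. Then $K=C_2*C_2$ has a subgroup of order two on which $\FG$ restricts to the trivial family, and \eqref{eq:shapiro} applies.

Let $2\le n<\infty$. Put $k=\lfloor n/2\rfloor$ and $m=n-k\in\{k,k+1\}$. Let $\G=\Z^k$, with coordinate functions $\chi_1,\ldots,\chi_k$, and set $\chi_{k+1}=0$. Let $\Phi$ be free on $x,y$. In $U=\G\times\Phi$ consider the family $\F$ generated by
\[
B_j=\{(\gamma,x^{\chi_j(\gamma)})\mid\gamma\in\G\}\quad(1\le j<m),\qquad B_m=\{(\gamma,y^{\chi_m(\gamma)})\mid\gamma\in\G\}.
\]
By Proposition \ref{prop:realise}, it suffices to prove that $\dim_\F(U)=n$.

Write $U=V*_\G V'$ with $V=\G\times\langle x\rangle$ and $V'=\G\times\langle y\rangle$. Put $N_j=\ker\chi_j\le\G$. Conjugation in $U$ preserves the $\G$-coordinate and the exponent sums of $x$ and $y$. Hence the restrictions of $\F$ are generated as follows:
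\begin{align*}
\F\cap V&\quad\text{by}\quad B_1,\ldots,B_{m-1},N_m;\\
\F\cap V'&\quad\text{by}\quad N_1,\ldots,N_{m-1},B_m;\\
\F\cap\G&\quad\text{by}\quad N_1,\ldots,N_m.
\end{align*}
Each list consists of $m$ direct summands. By Lemma \ref{lem:abelian}, both $\dim_\F(V)$ and $\dim_\F(V')$ are at most $(k+1)+m-1=n$, and $\dim_\F(\G)\le n-1$. So $\dim_\F(U)\le n$ by Lemma \ref{lem:tree}.

For the lower bound, give $V\cong\Z^{k+1}$ the coordinates $\chi_1,\ldots,\chi_k,\xi$, where $\xi$ is the exponent of $x$. For $j<m$ the subgroup $B_j$ is defined by $\xi=\chi_j$. The subgroup $N_m$ is defined by $\xi=0$ and $\chi_k=0$ if $m=k$, and by $\xi=0$ alone if $m=k+1$. In either case there are $k+1$ linear equations in total, and their only common solution is zero. Omitting one of the subgroups leaves at most $k$ equations, which have a non-zero solution. So Lemma \ref{lem:abelian} gives $\dim_\F(V)=n$, and \eqref{eq:shapiro} completes the proof.
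\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
(a) If $a=\infty$, use the action of $C_2$ on $\Z$ by inversion. Otherwise let $G_1$ be the $\G$-group of Proposition \ref{prop:1b} with $b(G_1)=b$, and let $\G$ act trivially on $\Z^a$. By Lemma \ref{lem:operations}, the group $G=G_1*\Z^a$ has the required dimensions.

(b) Let $G_1$ be a $\G_1$-group realising $(1,b)$ as in Proposition \ref{prop:1b}, and let $G_2$ be a $\G_2$-group realising $(a,a)$ as in Proposition \ref{prop:nn}. Choose a finite-index subgroup $\G_0\le F_2$ of rank large enough to map onto $\G_1\times\G_2$. Then $G_1*G_2$ is a $\G_0$-group, and we let $G$ be the induced $F_2$-group. It is finitely generated and free, and realises $(a,b)$ by Lemma \ref{lem:operations}.
\end{proof}

\begin{ex}\label{ex:A5}
Let $L$ be the vertex set of the admissible Floyd--Richardson complex $Y$. Let $H_L$ be the kernel of the map from the free group on $L$ to $\Z$ which sends each generator to $1$. In \cite[Example 4.11]{GLMP} the Bredon dimension of the $A_5$-group $H_L$ is shown to be $2$ or $3$, and its value is left open. We claim that it is $2$.

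The group $K=H_L\rtimes A_5$ acts without inversions on the Cayley tree of the free group on $L$. Vertex stabilisers are finite. Edge stabilisers project injectively into stabilisers of points of $L$, which are proper subgroups of $A_5$. It is shown in the cited example that every finite $S\le K$ satisfies $\cld_\FG(S)\le2$, and that $S\in\FG$ unless $S$ maps onto $A_5$. So $b(H_L)\le2$ by Lemma \ref{lem:tree}.
\end{ex}

We now turn to the restrictions imposed by a finite group of operators. Part (i) below carries the dichotomy of \cite[Remark 4.8]{GLMP} from free groups to all groups, with the ingredients used there.

\begin{prop}\label{prop:finite}
Let $\G$ be finite and suppose that $d(G)<\infty$.
\begin{enumerate}[(i)]
\item If $\FG$ contains every subgroup of $K$ of prime power order, then $a(G)=d(G)$. Otherwise $a(G)=\infty$.
\item $b(G)<\infty$ if and only if $\FG$ is solvably closed.
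\end{enumerate}
\end{prop}

\begin{proof}
The group $G$ is torsion-free, so each finite subgroup of $K$ embeds in $\G$.

(i) In the first case, \cite[Lemma 4.1]{GLMP} shows that an epimorphism of $K$-modules splits over $\G$ if and only if it splits over every finite subgroup. The two relative $\Ext$ theories coincide, so $a(G)=\FIN\cld(K)$. For a virtually torsion-free group, $\FIN\cld$ equals the virtual cohomological dimension \cite{MPN}, which here is $d(G)$.

In the second case, choose a minimal subgroup $P$ of prime power order outside $\FG$. Then $P\ne1$, and $\FG\cap P$ is the family of proper subgroups of $P$. A non-trivial finite $p$-group has infinite Adamson dimension for that family \cite[Lemma 4.7]{GLMP}. Now apply \eqref{eq:shapiro}.

(ii) Necessity follows from Lemma \ref{lem:oliver} and \eqref{eq:shapiro}. For sufficiency we use the inequality \cite[Corollary 4.1]{MP1}
\[
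\cld_\FG(K)\le\cld_\FIN(K)+\sup_{S\in\FIN}\cld_\FG(S).
\]
The first term is finite by Serre's construction \cite[VIII.11]{Br}. Each $\cld_\FG(S)$ is finite by Lemma \ref{lem:oliver}, and the pairs $(S,\FG\cap S)$ fall into finitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:which}]
(a) If $\G$ is a $p$-group and $a(G)<\infty$, then $\FG=\FIN$ by Proposition \ref{prop:finite}(i), and so $b(G)<\infty$ by (ii).

Suppose that $\G$ does not have prime power order, and let $\F$ be its family of subgroups of prime power order. We claim that $\F$ is not solvably closed. If it were, the normaliser of every non-trivial $p$-subgroup would be a $p$-group. By Frobenius' theorem $\G$ would have a normal $p$-complement for every $p$, and would be nilpotent. But then $\G$ would be the normaliser of a non-trivial Sylow subgroup, a contradiction. Thus $\cld_\F(\G)=\infty$, while $\F\cld(\G)=0$. Apply Proposition \ref{prop:realise} with $\Phi=1$.

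(b) Suppose that $\G$ is solvable, $a(G)=1$ and $b(G)<\infty$. Proposition \ref{prop:finite}(ii) gives $\FG=\FIN$, and $G$ is free by the Stallings--Swan theorem. The virtually free group $K$ acts on a tree with finite stabilisers \cite[Chapter IV]{DD}, so $b(G)=1$ by Lemma \ref{lem:tree}.

If $\G$ is not solvable, let $\F$ be its family of solvable subgroups. Then $\cld_\F(\G)$ is finite by Lemma \ref{lem:oliver}, and positive since $\G\notin\F$ (see \cite[Corollary 4.2]{GLMP}). Proposition \ref{prop:realise} with $\Phi=\Z$, together with \eqref{eq:zero} and Lemma \ref{lem:timesZ}, gives $a(G)=1$ and $b(G)=\cld_\F(\G)+1$.
\end{proof}

\begin{rem}\label{rem:open}
If $\G$ is finite and solvable and $b(G)<\infty$, then $\FG=\FIN$ and $a(G)=\operatorname{vcd}(K)$. Determining the finite pairs for such a group $\G$ is thus part of the problem of comparing $\cld_\FIN$ with the virtual cohomological dimension, as studied in \cite{LN,LP}. Our constructions do not settle that problem.
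\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:SS}]
By Lemma \ref{lem:operations}(i) we may replace $\G$ by $\bar\G$. For finite groups of operators the statement is \cite[Theorem 1.2]{GLMP}. It remains to prove that $a(G)=1$ forces $\bar\G$ to be finite.

If $a(G)=1$, then $d(G)=1$, so $G$ is free on a finite set $\Sigma$. Moreover $I$ is $(K,\G)$-projective \cite[Lemma 2.7]{GLMP}. Give $\Z G\otimes I=\Z(K/\G)\otimes I$ the diagonal $K$-action. The augmentation $\Z G\otimes I\to I$ is split over $\G$ by $w\mapsto1\otimes w$, so it has a $K$-linear section $\sigma$. Write
\[
\sigma(w)=\sum_{x\in G}x\otimes x\,\sigma_x(w),
\]
where $\sigma_x(w)\in I$ is zero for almost all $x$. Then $\sigma_{gx}(gw)=\sigma_x(w)$ for $g\in G$. The $G$-translates of the elements $s-1$, for $s\in\Sigma$, span $I$. Hence every $\sigma_x(w)$ lies in the additive subgroup $I_0\le I$ generated by the finitely many non-zero elements $\sigma_y(s-1)$.

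Let $\ell(g)$ be the number of $x$ with $\sigma_x(g-1)\ne0$. Since $\sigma$ is $\G$-linear, $\ell$ is $\G$-invariant. Use the boundary map to identify $I$ with the $G$-module of $1$-chains of the Cayley tree. All elements of $I_0$ are supported on a single finite set of edges, say of size $N$. The element $g-1$ is the geodesic from $1$ to $g$, whose support has $|g|$ edges. From $g-1=\sum_xx\,\sigma_x(g-1)$ we obtain $|g|\le N\ell(g)$. In particular
\[
|{}^\gamma s|\le N\ell({}^\gamma s)=N\ell(s)\qquad(\gamma\in\G,\ s\in\Sigma).
\]
So each generator has a finite orbit, and $\bar\G$ is finite.
\end{proof}

\section{Values of the Cegarra--Calcines--Ortega dimension}

Two further restrictions are needed for Theorem \ref{thm:vectors}.

\begin{lem}\label{lem:equal}
All four dimensions of $G$ are equal in each of the following cases:
\begin{enumerate}[(i)]
\item $\G$ is finite and $t(G)<\infty$;
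\item $G$ is of type FP and $t(G)=d(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
We show in both cases that $\G$ is a torsion group and $t(G)=d(G)<\infty$. This suffices. Indeed, the stabilisers $\G_g$ for $g\ne1$ are then torsion groups of finite cohomological dimension by Lemma \ref{lem:constraints}(ii), so they are trivial. Parts (i) and (iii) of that lemma give $d(G)\le a(G)\le b(G)\le t(G)=d(G)$.

(i) Let $q=\pd_KI$, and choose $M$ with $\Ext^q_K(I,M)\ne0$. The functor $\Ext^q_K(I,-)$ is right exact, so it is non-zero on $\Ind_G^KM$. As $G$ has finite index, this module is also coinduced, and $\Ext^q_G(I,M)\ne0$. Hence $t(G)=d(G)$.

(ii) Put $d=d(G)$, which is finite. Suppose that $\G$ contains an infinite cyclic subgroup $C$, and let $K'=G\rtimes C$. Since $G$ is of type FP, the group $H^d(G;\Z G)$ is non-zero \cite[VIII.6.7]{Br}, and $H^d(G;\Z K')$ is a direct sum of copies of it, permuted freely and transitively by $C$. The Lyndon--Hochschild--Serre spectral sequence gives
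\[
H^{d+1}(K';\Z K')\cong H^d(G;\Z K')_C\cong H^d(G;\Z G)\ne0.
\]
So $\cld(K')=d+1>\cld(C)$. By \eqref{eq:takasu} we get $t(G)\ge1+\pd_{K'}I=d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
\emph{Necessity.} Lemma \ref{lem:constraints} gives $d\le a\le b$ and $d\le t$. If $t=1$, then $\G$ acts freely on $G\setminus\{1\}$ by part (ii) of that lemma, and $b=1$ by part (iii). This proves necessity in (a), and Lemma \ref{lem:equal}(ii) proves it in (b). If $\G$ is finite, then $a\in\{d,\infty\}$ by Proposition \ref{prop:finite}(i), the case $d=\infty$ being clear. With Lemma \ref{lem:equal}(i), this proves necessity in (c).

\emph{Sufficiency.} The vector $(n,n,n,n)$ is realised with trivial $\G$ by a free abelian group of rank $n$, for every $1\le n\le\infty$.

Suppose next that $d\le a\le b$ and $d<t$. Let $G_1$ be a finitely generated free $F_2$-group realising $(a,b)$, as in Theorem \ref{thm:pairs}(b). Put
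\[
G=G_1*\Z^d,\qquad
\G=\begin{cases}F_2\times\Z^{t-d-1}&\text{if }t<\infty,\\ F_2\times C_2&\text{if }t=\infty,\end{cases}
\]
where $\G$ acts on $G_1$ through $F_2$ and trivially on $\Z^d$. By Lemma \ref{lem:operations}, the first three dimensions of $G$ are $d,a,b$. If $t=\infty$, then $C_2$ fixes all of $G$, and $t(G)=\infty$ by Lemma \ref{lem:constraints}(ii). If $t<\infty$, then $\cld(\G)=t-d$, so $\cld(K)\le t$. Also $K$ contains $\Z^d\times\G$, and hence $\Z^t$. Thus $\cld(K)=t>\cld(\G)$, and $t(G)=t$ by \eqref{eq:takasu}. The group $G$ has a finite classifying space, and is free when $d=1$. This proves (b) and the last sentence of the theorem.

For (a) there remains the case $2\le d=t<\infty$ with $d\le a\le b$. The previous paragraph provides an $F_2$-group with dimension vector $(1,a,b,2)$. Inducing $\Z^d$ from the trivial subgroup gives an $F_2$-group with vector $(d,d,d,d)$. Their free product has vector $(d,a,b,d)$ by Lemma \ref{lem:operations}.

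For (c), let $n<\infty$ and $n\le b\le\infty$. Let $G_1$ be either the group of Proposition \ref{prop:1b} realising $(1,b)$, or $\Z$ with $C_2$ acting by inversion. Put $G=G_1*\Z^n$, with trivial action on the second factor. The first three dimensions of $G$ are $(n,n,b)$ and $(n,\infty,\infty)$ respectively. In both cases a non-trivial finite group fixes $\Z^n$ pointwise, so $t(G)=\infty$ by Lemma \ref{lem:constraints}(ii).
\end{proof}

\begin{rem}
The lists in parts (a) and (c) are unchanged if the action is required to be faithful. The free group on the set $\G$ is induced from $\Z$, so it has dimension vector $(1,1,1,1)$. Taking a free product with it makes any action faithful and preserves all four dimensions.
\end{rem}

\end{document}
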